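\documentclass[10pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsthm, amsmath, amsfonts, cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of Davies's bound for colouring circle graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Davies showed that $2\omega\log_2(\omega)+2\omega\log_2(\log_2(\omega))+10\omega$ colours suffice for any circle graph whose cliques have at most $\omega\ge 2$ vertices. We give a short self-contained proof, in which a quadrangle inequality replaces the Tur\'an-type argument. A variation of the last step halves the leading constant.
\end{abstract}

\section{Introduction}

Given finitely many chords of a circle, form a graph on the chords by joining those pairs that intersect. Graphs arising in this way are called \emph{circle graphs}. We are concerned with how large their chromatic number $\chi$ can be in terms of their clique number $\omega$.

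The first upper bound is due to Gy\'arf\'as~\cite{gyarfas}. Kostochka and Kratochv\'il~\cite{kk} reduced it to $O(2^\omega)$, and Davies and McCarty~\cite{dm} to $7\omega^2$. Davies~\cite{davies} then reached the order of magnitude of Kostochka's $\Omega(\omega\log\omega)$ lower bound~\cite{kostochka}. Our purpose is to give a simpler proof of his theorem.

\begin{theorem}[Davies~\cite{davies}]\label{main}
Let $\omega\ge 2$ be an integer. If $G$ is a circle graph with no clique of size $\omega+1$, then
\[
\chi(G)\le 2\omega\log_2(\omega)+2\omega\log_2(\log_2(\omega))+10\omega .
\]
\end{theorem}

Most of the work in~\cite{davies} goes into a Tur\'an-type lemma about the colours in a carefully structured partial colouring. That method has since been adapted to crossing tournaments~\cite{crew}, but we know of no other earlier proof of Theorem~\ref{main}. We keep the outer framework of~\cite{dm,davies}, and dispense with the Tur\'an-type lemma and everything that leads up to it.

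The same lemmas, with a different final step, also give the following bound. It is smaller than that of Theorem~\ref{main} for all $\omega>16$, and appears to be new.

\begin{theorem}\label{better}
Let $\omega\ge 2$ be an integer. If $G$ is a circle graph with no clique of size $\omega+1$, then
\[
\chi(G)\le \omega\log_2(\omega)+2\omega\log_2(\log_2(\omega))+14\omega .
\]
\end{theorem}

Some such graphs need at least $\omega(\ln\omega-2)$ colours~\cite{davies}. So Theorem~\ref{better} narrows the asymptotic ratio between the upper and lower bounds from $2\log_2(e)$ to $\log_2(e)\approx 1.4427$.

Sections~\ref{sec:prelim}--\ref{sec:main} prove Theorem~\ref{main} from first principles. Section~\ref{sec:constant} is needed only for Theorem~\ref{better}.

\section{Preliminaries}\label{sec:prelim}

We begin with an outline, indicating what is borrowed. View the chords as intervals on a line. Points called pillars are chosen one after another, and each interval is coloured as soon as it contains a pillar. The aim is to keep down the number of colours that enter any stretch between consecutive pillars, and this is achieved by repeated bisection. This scheme is due to Davies and McCarty~\cite{dm}. Colouring the intervals at each pillar according to their height in a partial order is due to Davies~\cite{davies}.

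The difficulty is to show that bisection gets rid of old colours. Davies does so by ordering the colours, finding a long chain in a grid, and converting that chain into a clique, one pillar at a time (Lemmas 3, 5, 6, 8 and 10 and Theorem 9 in the arXiv version of~\cite{davies}). We instead measure heights among \emph{all} intervals through a point, including those already coloured. Heights then do not depend on the choice of pillars, and heights at two different points are related by a quadrangle inequality (Lemma~\ref{monge}). It follows directly that the coloured intervals entering a stretch form $2\omega$ nested families, along each of which every class of our colouring appears consecutively (Lemma~\ref{marks}). The clique number is used only to bound the heights.

For the rest of the paper, fix an integer $\omega\ge2$ and a circle graph $G$ on $n\ge 1$ vertices with no clique of size $\omega+1$. As usual, we may take the chords to have distinct ends. Number these ends around the circle by $V=\{1,\dots,2n\}$. A \emph{segment} is a non-empty set of consecutive integers in $V$. Each chord gives the segment $I=\{\ell(I),\dots,r(I)\}$ spanned by its ends, and we reserve the word \emph{interval} for these $n$ segments. Two intervals are adjacent in $G$ exactly when they \emph{overlap}, meaning that they meet but are not nested.

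Write $I\prec J$ if $\ell(I)<\ell(J)$ and $r(I)<r(J)$. Two distinct intervals with a common point overlap if they are comparable under $\prec$, and are nested otherwise. For $x\in I$, the \emph{height} $h_x(I)$ is the largest $k$ for which there are intervals $I_1\prec\dots\prec I_k=I$ that all contain $x$. Such a chain is a clique, so $1\le h_x(I)\le\omega$. If $I\prec J$ and both contain $x$, then $h_x(I)<h_x(J)$. In particular, intervals of equal height at $x$ are nested. Also, if $h_x(J)>1$, then some $J'\prec J$ contains $x$ and has $h_x(J')=h_x(J)-1$.

The next lemma is a form of the well-known quadrangle (or Monge) inequality for longest increasing subsequences; see for instance Tiskin~\cite{tiskin}. We include a direct proof.

\begin{lemma}\label{monge}
Let $x<y$, and let $I\subset J$ be intervals that contain both $x$ and $y$. Then
\[
h_x(I)-h_y(I)\ge h_x(J)-h_y(J).
\]
\end{lemma}

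\begin{proof}
Write $\delta=h_x-h_y$, and take a counterexample with $\ell(I)+\ell(J)$ minimum. Since $\delta(I)<\delta(J)$, we have $h_x(J)>h_x(I)$ or $h_y(I)>h_y(J)$.

In the first case, choose $J'\prec J$ containing $x$ with $h_x(J')=h_x(J)-1\ge h_x(I)$. Then $J'\not\prec I$ although $\ell(J')<\ell(I)$, so $I\subset J'$. Thus $J'$ contains $y$, and $h_y(J')\le h_y(J)-1$. Hence $\delta(J')\ge\delta(J)$, and $I\subset J'$ is a smaller counterexample.

In the second case, choose $I'\prec I$ containing $y$ with $h_y(I')=h_y(I)-1\ge h_y(J)$. Then $I'\not\prec J$ although $r(I')<r(J)$, so $I'\subset J$. As $\ell(I')<\ell(I)\le x<y$, the interval $I'$ contains $x$, and $h_x(I')\le h_x(I)-1$. Hence $\delta(I')\le\delta(I)$, and $I'\subset J$ is a smaller counterexample.
\end{proof}

\section{Pillars and labels}\label{sec:pillars}

We turn the points of $V$ into \emph{pillars} one at a time. At any moment, an \emph{arch} is a maximal segment containing no pillar, so initially $V$ is the only arch. To \emph{cut} an arch $K$ at a point $p\in K$ is to make $p$ a pillar and to give each interval $I$ with $p\in I\subseteq K$ the \emph{label} $(p,h_p(I))$. Thus an interval is labelled exactly when it contains a pillar, and its label names the earliest pillar that it contains.

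The \emph{degree} $d(S)$ of a segment $S$ is the number of different labels currently carried by intervals with an end in $S$. A cut of $K$ creates at most $\omega$ labels, all on intervals inside $K$. Therefore:
\begin{equation}\label{growth}
\text{cutting $K$ raises $d(S)$ by at most $\omega$, and does not change it if $S\cap K=\emptyset$.}
\end{equation}

\begin{lemma}\label{greedy}
Suppose that we cut arches until none remain, and that each has degree at most $N$ just before it is cut. Then $\chi(G)\le N+\omega$.
\end{lemma}

\begin{proof}
When an arch $K$ is cut, give the new labels distinct colours from $\{1,\dots,N+\omega\}$, avoiding the colours of the at most $N$ old labels counted by $d(K)$. Give each interval the colour of its label. Two overlapping intervals labelled by the same cut have different heights at its pillar, and so different colours. Otherwise, let $I$ be the one that is labelled later, say when $K$ is cut. The other has an end in $I\subseteq K$, so its colour was avoided.
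\end{proof}

The following lemma is the key step. It bounds the degrees of all segments of an arch in terms of a single small set of points.

\begin{lemma}\label{marks}
Every arch $K$ has a subset $X$ with $|X|\le\omega\, d(K)$ such that
\[
d(S)\le 2\omega+|X\cap S|\qquad\text{for every segment } S\subseteq K.
\]
\end{lemma}

\begin{proof}
Let $K=\{a+1,\dots,b-1\}$, and consider the labelled intervals with an end in $K$. Each contains a pillar, so it has exactly one end in $K$ and contains exactly one of $a$ and $b$. For $x\in\{a,b\}$ and $1\le j\le\omega$, call the set of those that contain $x$ and have height $j$ at $x$ a \emph{layer}. List each of these $2\omega$ layers in the order of its ends in $K$. The members of a layer are nested, so each list is increasing or decreasing under inclusion.

We claim that equal labels are consecutive in each list. Let $I\subset J\subset M$ belong to a layer at $x$, where $I$ and $M$ have the same label $(p,i)$. The earliest pillar in $M$ is $p$, and $p\in I$, so $p$ is also the earliest pillar in $J$. By Lemma~\ref{monge} (or trivially if $p=x$), the function $h_p-h_x$ is monotone along $I,J,M$. As $h_x$ is constant on the layer and $h_p(I)=h_p(M)=i$, we get $h_p(J)=i$. This proves the claim.

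So each list splits into blocks, one for each of its labels. Form $X$ by taking, from the first interval of each block, its end in $K$. A label $(p,i)$ occurs only in layers at $a$ if $p\le a$, and only in layers at $b$ if $p\ge b$. Hence $|X|\le\omega\, d(K)$. Finally, in each list the intervals with an end in $S$ are consecutive, so all the blocks that they meet, except possibly the first, contribute a point to $X\cap S$. Summing over the layers gives $d(S)\le 2\omega+|X\cap S|$.
\end{proof}

\section{Main result}\label{sec:main}

It remains to choose the cuts. As in~\cite{dm,davies}, we bisect for a fixed number of rounds and then start afresh.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\lambda=\log_2(\omega)\ge 1$, and put
\[
t=\lfloor\log_2(8\omega\lambda)\rfloor,\qquad D=(t+4)\omega .
\]
Since $\log_2(\lambda)\le 2(\lambda-1)$, we have $t+4\le 3\lambda+5\le 8\lambda$, and so $D\le 8\omega\lambda<2^{t+1}$.

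We claim that if $K$ is an arch with $d(K)\le D$, then all its points can be made pillars by cutting only arches inside $K$ of degree at most $D+(t-1)\omega$. We use induction on $|K|$.

Take $X\subseteq K$ from Lemma~\ref{marks}, so that $|X|\le\omega D<2^{t+1}\omega$. Perform $t$ rounds of cuts. In each round, cut every arch $A\subseteq K$ present at the start of the round at a median of $X\cap A$, or anywhere if $X\cap A$ is empty. By~\eqref{growth}, each arch that we cut has degree at most $D+(t-1)\omega$.

An arch $S\subseteq K$ that is left after the last round has $|X\cap S|\le |X|/2^t<2\omega$. By the choice of $X$, the segment $S$ had degree at most $4\omega$ before the first round. By~\eqref{growth}, it now has degree at most $4\omega+t\omega=D$. These arches are smaller than $K$, and cuts in one do not affect the degrees of the others. Applying induction to each in turn proves the claim.

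The initial arch $V$ has degree $0$. So the claim and Lemma~\ref{greedy} give
\[
\chi(G)\le D+t\omega=(2t+4)\omega\le 2\omega\lambda+2\omega\log_2(\lambda)+10\omega. \qedhere
\]
\end{proof}

\section{The leading constant}\label{sec:constant}

The proof above pays for $t$ rounds twice: once in the degree of $K$, and once more while $K$ is being cut. To avoid this, we apply Lemma~\ref{marks} to every arch and bisect all the resulting sets together, giving more weight to the older ones.

\begin{proof}[Proof of Theorem~\ref{better}]
Again let $\lambda=\log_2(\omega)$, but now put
\[
t=\lfloor\lambda+2\log_2(\lambda)\rfloor+10,\qquad D=(t+3)\omega,\qquad \beta=\frac{2t}{t+1}.
\]
We have $2^t>512\omega\lambda^2$ and $t+2\le 5\lambda+8\le 13\lambda$. As $(1+1/t)^t<3$, it follows that
\begin{equation}\label{beta}
\beta^t>2^t/3>169\omega\lambda^2\ge (t+2)^2\omega>tD .
\end{equation}

Whenever an arch $K$ is formed, fix a set $X_K$ as in Lemma~\ref{marks}, and define weights $w_K$ on the points of $K$ as follows. For the initial arch, $X_V=\emptyset$ and we let $w_V=0$. If $K$ was formed by cutting $K_1$, which we call its \emph{parent}, then let
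\[
w_K(v)=\begin{cases}
\beta\, w_{K_1}(v)+1 & \text{if } v\in X_K,\\
\beta\, w_{K_1}(v) & \text{if } v\in K\setminus X_K.
\end{cases}
\]
The weight of a set is the sum of the weights of its points. Cut each arch $K$ at a weighted median, that is, at a point leaving weight at most $w_K(K)/2$ strictly on either side of it. Continue until no arch remains. By~\eqref{growth}, the degree of an arch stays the same from when it is formed until it is cut.

We show by induction that every arch $K$ satisfies
\[
d(K)\le D\qquad\text{and}\qquad w_K(K)\le (t+1)\omega D .
\]
This is clear for $V$. Otherwise, let $K_1,K_2,\dots,K_s=V$ be the parent of $K$, the parent of $K_1$, and so on. The induction hypothesis and the choice of the cut of $K_1$ give
\begin{equation}\label{inherited}
\beta\, w_{K_1}(K)\le\frac{\beta}{2}(t+1)\omega D=t\omega D .
\end{equation}
If $s<t$, then $d(K)\le s\omega\le D$ by~\eqref{growth}. If $s\ge t$, then each point of $X_{K_t}\cap K$ contributes at least $\beta^t$ to the left side of~\eqref{inherited}, so $|X_{K_t}\cap K|<\omega$ by~\eqref{beta}. Hence the segment $K$ had degree at most $3\omega$ when $K_t$ was formed. Since then only the cuts of $K_t,\dots,K_1$ have affected it, and so again $d(K)\le 3\omega+t\omega=D$. In both cases $|X_K|\le\omega D$, and adding this to~\eqref{inherited} gives $w_K(K)\le(t+1)\omega D$. This completes the induction.

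By Lemma~\ref{greedy},
\[
\chi(G)\le D+\omega=(t+4)\omega\le\omega\lambda+2\omega\log_2(\lambda)+14\omega. \qedhere
\]
\end{proof}

\end{document}
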